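\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newcommand{\topic}[1]{\medskip\noindent{\bf #1}:}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\CP}{\mathsf{C}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\NN}{\mathsf{NN}}
\newcommand{\pmin}{p_{\min}}
\newcommand{\qmin}{q_{\min}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Expected Clustering, Matching and Ranked Distances\\ over Points with Uncertain Locations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

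\begin{abstract}
Let $n$ nodes choose their locations independently in a finite metric space.
Huang and Li gave fully polynomial randomized approximation schemes (FPRAS) for the expected
closest pair distance, minimum spanning tree and minimum perfect matching in this model.
They left open the corresponding questions for $k$-clustering, matchings of cardinality $k$,
the $k$th closest pair, and the $k$th longest $\ell$-nearest neighbor distance.
We give an FPRAS for $k$-clustering and for $k$-matchings, for all $k$ and all distributions.
The second scheme uses the recent FPRAS for counting perfect matchings in general graphs,
and we show that the two problems are equivalent.
The nearest neighbor problem has an FPRAS for every fixed $k$, and is NP-hard to approximate
within any factor when $k$ is part of the input.
For the $k$th closest pair we give an FPRAS for all $k$ when the nonzero probabilities are at
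least inverse polynomial, and a scheme running in time $\exp(O(k^{1/3}))$ times a polynomial
for arbitrary probabilities. The main ingredient is a proof that the Chernoff bound for two
lower tails of non-identical balls in bins is tight up to a polynomial factor.
\end{abstract}

\section{Introduction}

\topic{Background}
When the positions of data points are known only through probability distributions, the cost of a
clustering or a matching is a random variable, and its mean is the first thing one wants to know.
Plain sampling can fail badly, because the mean may come almost entirely from realizations of
exponentially small probability. Kamousi, Chan and Suri~\cite{KCS11} began the algorithmic
study of such means. Huang and Li~\cite{HL15} obtained approximation schemes for many of them.
Their methods handle objectives with a rank or cardinality parameter $k$ when each point is
independently present or absent. We treat such objectives when the \emph{locations} are random,
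which is the case they left open.

\topic{The Stochastic Geometry Model}
We work in the \emph{locational uncertainty model}. There is a set $\V$ of $n\ge2$ nodes and a
metric space $\calP$ with $m$ points. Node $v$ is realized at point $s$ with probability $p_{vs}$,
independently of the other nodes. Several nodes may be realized at one point.
Distances and probabilities are rational and written in binary.
Let $\pmin$ be the smallest nonzero $p_{vs}$.

\topic{Problem Formulation}
We want to estimate the expectations of four functions of the realization.
\begin{itemize}
\item $\CL_k$, for $2\le k\le n$, is the value of the best $k$-clustering. This is the maximum, over
partitions of the nodes into $k$ nonempty groups, of the least distance between nodes in different
groups. It equals the $(k-1)$th longest edge of a minimum spanning tree.
\item $\CP_k$, for $1\le k\le\binom n2$, is the $k$th smallest of the $\binom n2$ distances between nodes.
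\item $\MM_k$, for $1\le k\le n/2$, is the minimum length of a matching with $k$ edges.
\item $\NN_{k,\ell}$, for $1\le k\le n$ and $1\le \ell<n$, is the $k$th largest, over all nodes, of the
distance from the node to its $\ell$th nearest other node.
\end{itemize}
Each is computable in polynomial time for a given realization.

\subsection{Our Contributions}

An FPRAS returns a $(1\pm\eps)$-approximation with probability at least $3/4$, in time polynomial
in the input length and $1/\eps$. Table~\ref{tab} lists our results. Its rows are the three entries marked
open in~\cite[Table~1]{HL15} and the first problem posed in the conclusion of that paper.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Problem & Huang and Li~\cite{HL15} & This paper\\\hline
$\E[\CL_k]$ (\S\ref{sec:cl}) & open & FPRAS for all $k$\\\hline
$\E[\CP_k]$ (\S\ref{sec:cp}) & FPRAS for $k=1$ & FPRAS for all $k$ if $\pmin\ge1/\poly(n,m)$\\
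 & & FPRAS for $k=O(\log^3 n)$ and any $\pmin$\\\hline
$\E[\MM_k]$ (\S\ref{sec:mm}) & FPRAS for $k=n/2$ & FPRAS for all $k$\\\hline
$\E[\NN_{k,\ell}]$ (\S\ref{sec:nn}) & open & FPRAS for fixed $k$; inapproximable in general\\\hline
\end{tabular}
\caption{Results in the locational uncertainty model.}
\label{tab}
\end{table}

\begin{enumerate}
\item Clustering: Theorem~\ref{thm:cl} has no restriction on the instance. Its proof also turns
constant-factor approximation algorithms for $k$-center and $k$-median into estimators of the
expected optimum with essentially the same factor.

\item $k$th Closest Pair: Theorem~\ref{thm:cp} covers, for every $k$, nodes that are uniform
on their own sets of candidate points, and more generally probabilities written in unary.
For arbitrary probabilities it gives relative error $\eps$ in time $\exp(O(k^{1/3}))$ times a
polynomial, and additive error $\eps\,\E[\CP_{k+\lceil\sqrt{2k}\rceil}]$ in polynomial time.
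We do \emph{not} obtain an FPRAS when $k$ is large and $\pmin$ is also superpolynomially small.
Section~\ref{sec:concl} shows that this case contains an exact-weight counting problem.

\item Matchings: Theorem~\ref{thm:mm} shows that approximating $\E[\MM_k]$ is equivalent to
approximately counting perfect matchings in general graphs, for which an FPRAS was recently
found~\cite{OAIpm}. The reduction also answers the question in~\cite[Section~5]{HL15}
of estimating the probability that every bin receives an even number of balls.

\item Nearest Neighbors: Theorem~\ref{thm:nn} gives running time $(nm)^{O(k)}$ times a polynomial.
The exponent is of optimal order under the randomized exponential time hypothesis.
\end{enumerate}

\topic{Our techniques}
We start from the hierarchical partition family (HPF) of Huang and Li. At each of its levels the
parts act as bins and the nodes as balls, and we must estimate the probability of a rare event
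about the loads. For the closest pair, Huang and Li observed that this probability is a permanent.
For $\CL_k$ and $\CP_k$ it is a lower tail $\Pr[\Phi\le K]$, where $\Phi$ is a sum of convex
functions of the loads.

We reweight each outcome by $\lambda^{\Phi}$. The reweighted law of the loads has a Lorentzian
generating polynomial, so a natural random walk on it expands. We use the expansion twice.
First, it lets us sample, which gives the tail up to an additive error that is a small multiple of the
Chernoff bound. Second, it forces much of the probability to lie next to the threshold $K$, and from this we
deduce that the Chernoff bound is nearly tight. For $\CP_k$ one step of the walk can jump far over
the threshold. We handle such a step by cutting an alternating path at the ball where it crosses
the threshold (Lemmas~\ref{lm:exchange} and~\ref{lm:tight}).

\subsection{Related Work}

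Kamousi, Chan and Suri studied spanning trees~\cite{KCS11} and closest pairs~\cite{KCS14} of
stochastic points. J{\o}rgensen, L\"offler and Phillips~\cite{JLP11} computed distributions of
geometric quantities when each node has a few candidate locations. Work on stochastic
$k$-center, such as~\cite{HL17}, chooses the centers before the realization is seen, which is a
different problem from ours. We know of no earlier solution to the questions in Table~\ref{tab}.

Exponential tilting is a classical device of large deviation theory. It was recently used to count
knapsack solutions~\cite{CMMZ26}, where the variables are independent. For dependent variables,
budget constraints can be handled when the generating polynomial can be evaluated
exactly~\cite{CDKSV17}, and a constant number of partition constraints can be handled for strongly
Rayleigh measures~\cite{AASV21}. Neither result covers our nonlinear functions of the loads.
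Switching along alternating paths goes back to the analysis of matching chains~\cite{JS89,JSV04}.

Two long-standing counting problems were solved in 2026: perfect matchings in general
graphs~\cite{OAIpm} (see also~\cite{LM26}), and common bases of two matroids~\cite{OAImat,CL26}.
We use the first only in Theorem~\ref{thm:mm} and the second only in Theorem~\ref{thm:cp}(c).
The second also gives another route to Theorem~\ref{thm:cl}, as we note after
Lemma~\ref{lm:major}. Our proofs of Theorem~\ref{thm:cl} and Theorem~\ref{thm:cp}(a,b) need neither.

\subsection{Preliminaries}

``Polynomial time'' always means polynomial in the input length and the reciprocals of the accuracy parameters.
By Hoeffding's inequality, the mean of a variable in $[0,R]$ can be estimated to additive error
$\eta$ from $O(R^2\eta^{-2}\log(1/\delta))$ samples, with failure probability $\delta$.
We run every subroutine with failure probability and total variation error small enough for a union
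bound over all calls, and then say that the outcome holds \emph{with high probability}.
We use the following results.

\begin{enumerate}
\item[F1.] (Jerrum, Sinclair and Vigoda~\cite{JSV04}.) The permanent of a nonnegative rational
matrix has an FPRAS. A permutation can be sampled approximately in proportion to its weight in polynomial time.

\item[F2.] (Br\"and\'en and Huh~\cite[Example~2.26, Corollary~2.32, Proposition~3.1, Theorem~3.2]{BH20}.)
Nonnegative linear forms are Lorentzian, and so are products of Lorentzian polynomials.
If $c_0,\dots,c_n$ is positive and log-concave, then $\sum_t\binom nt c_tx^tu^{n-t}$ is Lorentzian.
Consider polynomials of degree at most $n$ in each variable. A linear map $x^\alpha\mapsto c_\alpha x^\alpha$
preserves the Lorentzian property if its symbol
$\sum_\alpha c_\alpha\prod_j\binom n{\alpha_j}x_j^{\alpha_j}u_j^{n-\alpha_j}$ is Lorentzian.
So does polarization, which replaces $x_j^t$ by the average of the squarefree monomials of degree $t$
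in new variables $x_{j1},\dots,x_{jn}$.

\item[F3.] (Anari, Liu, Oveis Gharan and Vinzant~\cite[Theorem~1.1]{ALOV19}, with~\cite[Theorem~2.30]{BH20}.)
Let $\nu$ be a distribution on $n$-element sets whose generating polynomial is Lorentzian.
The \emph{down-up walk} deletes a uniformly random element and then adds one, choosing the resulting set $S$ with
probability proportional to $\nu(S)$. It is reversible and has spectral gap at least $1/n$.
Started at $S$, it is within total variation distance $\delta$ of $\nu$ after $\lceil n\ln(1/(\delta\nu(S)))\rceil$ steps.

\item[F4.] (OpenAI~\cite{OAIpm}; see~\cite[Theorem~1.1]{LM26}.) The number of perfect matchings of a
simple graph has an FPRAS.

\item[F5.] (Chen and Liu~\cite[Section~1.1]{CL26}; the unweighted case is also in~\cite{OAImat}.)
Given two matroids by independence oracles and nonnegative rational weights $w_e$, there is an FPRAS for
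the sum of $\prod_{e\in X}w_e$ over all common bases $X$.
\end{enumerate}

\section{From Expected Values to Balls and Bins}
\label{sec:red}

This section puts the HPF method of~\cite{HL15} in the form we need.
Let $0=d_0<d_1<\dots<d_r$ be the distinct distances in $\calP$. For $1\le i\le r+1$, join two points
if their distance is at most $d_{i-1}$, and call the connected components the \emph{bins at level $i$}.
Points in one bin are at distance at most $md_{i-1}$. Points in different bins are at distance at least $d_i$.
There is a single bin at level $r+1$.

Fix a level, with $b\le m$ bins. Node $v$, which we also call a \emph{ball}, falls in bin $j$ with
probability $q_{vj}=\sum_{s\in j}p_{vs}$. The smallest nonzero $q_{vj}$ is $\qmin\ge\pmin$.
Let $N=(N_1,\dots,N_b)$ be the vector of loads, and put
\[
\Phi_1(N)=\sum_j\max\{N_j-1,0\},\qquad \Phi_2(N)=\sum_j\binom{N_j}2 .
\]
Thus $n-\Phi_1$ is the number of occupied bins, and $\Phi_2$ is the number of pairs that share a bin.
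To each objective $f$ we attach an event $\calE_i$ about the loads at level $i$:
\begin{center}
\begin{tabular}{ll@{\qquad\qquad}ll}
$\CL_k$: & $\Phi_1(N)\le n-k$, & $\MM_k$: & $\sum_j\lfloor N_j/2\rfloor\le k-1$,\\[2pt]
$\CP_k$: & $\Phi_2(N)\le k-1$, & $\NN_{k,\ell}$: & at least $k$ balls lie in bins of load at most $\ell$.
\end{tabular}
\end{center}

\begin{lemma}\label{lm:red}
For each of the four objectives $f$ there is a polynomial-time computable function $h$ of the
realization, with values in $[1,R]$ for $R=nm$, such that
\[
\E[f]=\sum_{i=1}^r(d_i-d_{i-1})\,\E[h\one_{\calE_i}].
\]
In particular, $\sum_i(d_i-d_{i-1})\Pr[\calE_i]\le\E[f]$.
\end{lemma}

\begin{proof}
Merging bins cannot make any of the events true, so $\calE_1\supseteq\dots\supseteq\calE_{r+1}=\emptyset$.
We claim that
\begin{equation}\label{eq:sandwich}
f\ge d_i\ \text{ on }\calE_i,\qquad f\le Rd_{i-1}\ \text{ off }\calE_i .
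\end{equation}
For $\CL_k$, if at least $k$ bins are occupied we can form $k$ groups from whole bins. Otherwise every
partition into $k$ groups separates two nodes of one bin.
For $\CP_k$, the event says that fewer than $k$ pairs lie within bins.
For $\MM_k$, it says that no matching with $k$ edges lies within bins.
For $\NN_{k,\ell}$, it says that at least $k$ nodes have fewer than $\ell$ other nodes in their own bin.
In each case \eqref{eq:sandwich} follows from the two bounds on distances.

Let $Y$ be the number of events $\calE_i$ that occur. Then $d_Y\le f\le Rd_Y$ and
$d_Y=\sum_i(d_i-d_{i-1})\one_{\calE_i}$. Take $h=f/d_Y$ if $Y\ge1$, and $h=1$ otherwise.
\end{proof}

It is therefore enough to estimate $\E[h\one_{\calE}]$ at one fixed level. Given the bins of the balls,
their points are independent and easy to sample, so we only discuss how to sample the bins.
The next lemma combines two standard ideas, self-reduction~\cite{JVV86} and the Karp--Luby estimator
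for a union~\cite{KLM89}.

\begin{lemma}\label{lm:union}
Let $D_1,\dots,D_T$ be sets of load vectors with polynomial-time membership tests, and let $D$ be their union.
Suppose each $\Pr[N\in D_t]$ can be $(1\pm\eta)$-approximated, for every matrix $q$, in time $\tau$ times a polynomial.
Then $\E[h\one_{N\in D}]$ can be $(1\pm\eps)$-approximated in time $\poly(T,\tau,R)$ times a polynomial.
\end{lemma}

\begin{proof}
Let $c(N)$ be the number of sets $D_t$ containing $N$. Then
\[
\E[h\one_{N\in D}]=\sum_t\Pr[N\in D_t]\;\E[\,h/c(N)\mid N\in D_t\,],
\]
where terms of probability zero are omitted. As $h/c\in[1/T,R]$, it suffices to sample given $N\in D_t$.
Place the balls one at a time. The conditional law of the next ball is determined by the probabilities
of $D_t$ with the balls placed so far, and that ball, fixed. Fixing a ball replaces its row of $q$ by a
point mass, so we can approximate these probabilities.
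\end{proof}

\section{$k$-Clustering}
\label{sec:cl}

We develop the algorithm for both $\Phi=\Phi_1$ and $\Phi=\Phi_2$. Each has the form
$\sum_j\phi(N_j)$ with $\phi$ convex, and takes integer values in $[0,n^2]$.
Fix an integer $0\le K\le n^2$. For $0<\lambda\le1$ let
\[
\mu(\alpha)=\Pr[N=\alpha],\qquad P_K=\Pr[\Phi\le K],\qquad Z(\lambda)=\E[\lambda^\Phi],\qquad
\pi_\lambda(\alpha)=\frac{\mu(\alpha)\lambda^{\Phi(\alpha)}}{Z(\lambda)} .
\]
We extend $\pi_\lambda$ to realizations by keeping the original conditional law given $N$, and write
$\E_\lambda$ for its expectation. We set $\mu(\alpha)=0$ if $\alpha$ has a negative entry.
Let $e_j$ be the $j$th unit vector. Call $(\alpha,\alpha')$ a \emph{crossing pair} if
\[
\alpha'=\alpha-e_i+e_j\ \text{ for some }i\ne j,\qquad \Phi(\alpha)\le K<\Phi(\alpha').
\]
Let $\calX$ be the set of crossing pairs of load vectors. A vector belongs to at most $b^2$ of them.

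\begin{lemma}\label{lm:walk}
For rational $\lambda$, we can sample a realization approximately from $\pi_\lambda$ in polynomial time.
Moreover, with $a=\pi_\lambda(\Phi\le K)$,
\[
\sum_{(\alpha,\alpha')\in\calX}\min\{\pi_\lambda(\alpha),\pi_\lambda(\alpha')\}\ge\frac{a(1-a)}n .
\]
\end{lemma}

\begin{proof}
We use F2. The polynomial $\sum_\alpha\mu(\alpha)x^\alpha=\prod_v\sum_jq_{vj}x_j$ is Lorentzian.
The map $x^\alpha\mapsto\lambda^{\Phi(\alpha)}x^\alpha$ has symbol
\[
\prod_j\sum_{t=0}^n\binom nt\lambda^{\phi(t)}x_j^tu_j^{n-t},
\]
which is Lorentzian because $\lambda^{\phi(t)}$ is log-concave in $t$.
Hence $\sum_\alpha\pi_\lambda(\alpha)x^\alpha$ is Lorentzian. Its polarization generates the distribution
$\nu(S)=\pi_\lambda(\alpha)/\prod_j\binom n{\alpha_j}$ on $n$-element sets $S\subseteq[b]\times[n]$, where
$\alpha_j$ counts the elements of $S$ with first coordinate $j$. So F3 applies to $\nu$.

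By the spectral gap, the stationary flow of the walk from $\{\Phi\le K\}$ to its complement is at least
$a(1-a)/n$. This flow passes only along crossing pairs. By reversibility, the flow from the sets with
loads $\alpha$ to those with loads $\alpha'$ is at most $\min\{\pi_\lambda(\alpha),\pi_\lambda(\alpha')\}$.
This proves the inequality.

To sample, start from the loads of any assignment of positive probability. A corresponding set has
$\nu(S)\ge\qmin^n\lambda^{n^2}2^{-nb}$, so polynomially many steps suffice.
Let $H(\alpha)$ be the permanent of the $n\times n$ matrix containing $\alpha_j$ copies of column $j$ of $q$. Then
\begin{equation}\label{eq:per}
H(\alpha)=\alpha!\,\mu(\alpha),\qquad\text{where }\alpha!=\textstyle\prod_j\alpha_j!.
\end{equation}
By F1 we can simulate each step with arbitrarily small inverse-polynomial error. Given the final loads,
the sampler in F1 assigns the balls to bins.
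\end{proof}

\topic{Estimating $\E[h\one_{\Phi\le K}]$}
Put $W(\alpha)=\mu(\alpha)\lambda^{\Phi(\alpha)-K}$ and $U=\sum_\alpha W(\alpha)=\lambda^{-K}Z(\lambda)$.
Then $\pi_\lambda=W/U$, and $U$ is the Chernoff upper bound on $P_K$. Algorithm~\ref{alg} is based on the identity
\begin{equation}\label{eq:tilt}
\E[h\one_{\Phi\le K}]=U\cdot\E_\lambda\bigl[h\lambda^{K-\Phi}\one_{\Phi\le K}\bigr].
\end{equation}

\begin{algorithm}[h]
\caption{Estimating $\E[h\one_{\Phi\le K}]$ with accuracy parameter $0<\eta<1$}
\label{alg}
Let $\rho=1-1/(2n^2)$, and let $T\ge0$ be the least integer with $\rho^T\le\qmin^n$.\\
For $t=0,\dots,T$, estimate $a_t=\pi_{\rho^t}(\Phi\le K)$ to additive error $1/20$.\\
Take the first $t$ whose estimate is at least $1/5$, and set $\lambda=\rho^t$. If there is none, output $0$.\\
Estimate $U=\lambda^{-K}\prod_{s<t}\E_{\rho^s}[\rho^\Phi]$ within a factor $1\pm\eta/(3R)$.\\
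Estimate $\E_\lambda[h\lambda^{K-\Phi}\one_{\Phi\le K}]$ to additive error $\eta/3$.\\
Output the product of the last two estimates.
\end{algorithm}

\begin{lemma}\label{lm:alg}
Algorithm~\ref{alg} runs in polynomial time, and the following holds with high probability.
If $P_K=0$, it outputs $0$. Otherwise its output is within $\eta U$ of $\E[h\one_{\Phi\le K}]$, and either $U\le7P_K$ or
\begin{equation}\label{eq:cross}
U\le8n\sum_{(\alpha,\alpha')\in\calX}\min\{W(\alpha),W(\alpha')\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $T=O(1+n^3\log(1/\qmin))$. The variable $\rho^\Phi$ lies in $[1/2,1]$, and the variable in
Step~5 lies in $[0,R]$. So all estimates can be made in polynomial time by Lemma~\ref{lm:walk}.
Assume they are correct. If $P_K=0$, then every $a_t$ is $0$ and the output is $0$.

Otherwise $P_K\ge\qmin^n$. For $\lambda=\rho^T$, the event $\Phi\le K$ contributes at least
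$\lambda^K\qmin^n\ge\lambda^{K+1}$ to $Z(\lambda)$, and its complement contributes at most $\lambda^{K+1}$.
Thus $a_T\ge1/2$, and Step~3 finds some $t$. By \eqref{eq:tilt} the error is at most
$(\eta U/(3R))\cdot R+2U\cdot\eta/3=\eta U$.

We have $a_t\ge3/20$. If $t=0$, then $U=1\le7P_K$. If $t>0$, then $a_{t-1}<1/4$, and
$\rho^\Phi\in[1/2,1]$ gives $a_t\le2a_{t-1}<1/2$. Hence $a_t(1-a_t)>1/8$, and Lemma~\ref{lm:walk} gives \eqref{eq:cross}.
\end{proof}

\begin{theorem}\label{thm:cl}
In the locational uncertainty model there is an FPRAS for $\E[\CL_k]$, with $k$ part of the input.
\end{theorem}

\begin{proof}
Take $\Phi=\Phi_1$ and $K=n-k$. Moving one ball changes $\Phi_1$ by at most $1$. So every crossing pair has
$\Phi_1(\alpha)=K$ and $W(\alpha)=\mu(\alpha)$. In both cases of Lemma~\ref{lm:alg} we get $U\le8nb^2P_K$.
Since $h\ge1$, the choice $\eta=\eps/(8nb^2)$ gives relative error $\eps$ at each level. Now apply Lemma~\ref{lm:red}.
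\end{proof}

\begin{corollary}
Suppose $k$-center or $k$-median, with centers chosen from $\calP$, has a deterministic polynomial-time
$c$-approximation for a constant $c$. Then, with $\mathsf{OPT}$ the optimum of the realization, we can compute in
polynomial time a number that lies in $[(1-\eps)\E[\mathsf{OPT}],\,(1+\eps)c\,\E[\mathsf{OPT}]]$ with high probability.
\end{corollary}

\begin{proof}
We may assume $k<n$. Let $f$ be the cost returned by the algorithm, and let $\calE_i$ be the event that more than
$k$ bins are occupied. On $\calE_i$ some occupied bin has no center. Off $\calE_i$ we can put a center in every
occupied bin. So \eqref{eq:sandwich} holds with $R=cnm$, and the proofs of Lemma~\ref{lm:red} and
Theorem~\ref{thm:cl} give an FPRAS for $\E[f]$.
\end{proof}

\section{The $k$th Closest Pair Problem}
\label{sec:cp}

In this section $\Phi=\Phi_2$, $K=k-1$ and $L=\lceil\sqrt{2k}\rceil$.

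\subsection{Estimating $\E[\CP_k]$ for Arbitrary $k$}

We now have $\Phi(\gamma+e_j)=\Phi(\gamma)+\gamma_j$. So a crossing pair may have $\Phi(\alpha)$ far below $K$,
and then $W(\alpha)$ may be exponentially larger than $\mu(\alpha)$. We get around this with an exchange inequality.

\begin{lemma}\label{lm:exchange}
Let $\gamma\in\mathbb Z_{\ge0}^b$ have sum $n-1$. Let $S\subseteq[b]$, $i\in S$, $j\notin S$, and $\beta=\gamma+e_i+e_j$. Then
\[
\mu(\gamma+e_i)\,\mu(\gamma+e_j)\le\frac n{\qmin}\Bigl(\sum_{x\in S}\mu(\gamma+e_x)\Bigr)\Bigl(\sum_{y\notin S}\mu(\beta-e_y)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be a set of \emph{slots}, $\gamma_x$ of which belong to bin $x$ for each $x$. Take two further slots
$i^*$ and $j^*$ in bins $i$ and $j$, and a spare slot $x^\circ$ in each bin $x$. Give a bijection from the balls to
$n$ slots the weight $\prod_vq_{v,\mathrm{bin}(v)}$. The bijections onto a fixed set of slots with loads $\alpha$ have
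total weight $H(\alpha)$.

Let $M$ and $M'$ be bijections of positive weight onto $\Sigma\cup\{i^*\}$ and $\Sigma\cup\{j^*\}$.
Their union contains a unique alternating path
\[
i^*=s_0,\ v_1,\ s_1,\ \dots,\ v_z,\ s_z=j^*,\qquad M(v_u)=s_{u-1},\quad M'(v_u)=s_u .
\]
Let $s_t$ be the first slot of the path whose bin $y$ is outside $S$. Let $x\in S$ be the bin of $s_{t-1}$.
Define two new bijections:
\begin{itemize}
\item $M_1$ agrees with $M$, except that $M_1(v_u)=s_u$ for $u<t$ and $M_1(v_t)=x^\circ$;
\item $M_2$ agrees with $M'$, except that $M_2(v_u)=s_{u-1}$ for $u\le t$.
\end{itemize}
The image of $M_1$ is $\Sigma\cup\{x^\circ\}$, with loads $\gamma+e_x$.
The image of $M_2$ is $(\Sigma\cup\{i^*,j^*\})\setminus\{s_t\}$, with loads $\beta-e_y$.
The product of the two weights has been multiplied by $q_{v_tx}/q_{v_ty}\ge\qmin$.

The pair $(M_1,M_2)$ determines $(M,M')$. Indeed, $s_t$ is the slot of $\Sigma\cup\{i^*,j^*\}$ missed by $M_2$, and
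$s_0,v_1,\dots,s_{t-1},v_t,x^\circ$ is the alternating path of $M_1\cup M_2$ starting at $i^*$.
There are $\beta_y$ choices for $s_t$ in bin $y$. Therefore
\[
\qmin H(\gamma+e_i)H(\gamma+e_j)\le\sum_{x\in S}\ \sum_{y\notin S,\ \beta_y\ge1}\beta_y\,H(\gamma+e_x)H(\beta-e_y).
\]
Substitute \eqref{eq:per}. On the left, $(\gamma+e_i)!\,(\gamma+e_j)!=\gamma!\,\beta!$. On the right,
\[
\beta_y\,(\gamma+e_x)!\,(\beta-e_y)!=(\gamma_x+1)\,\gamma!\,\beta!\le n\,\gamma!\,\beta!.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:tight}
If \eqref{eq:cross} holds, then $U\le8nb^2P_{K+L}$ and $U\le64n^3b^6P_K/\qmin$.
\end{lemma}

\begin{proof}
Let $(\alpha,\alpha')$ be a crossing pair with $\alpha'=\alpha-e_i+e_j$. From $\binom{\alpha_j}2\le K$ we get
$\alpha_j\le L$, so $\Phi(\alpha')\le\Phi(\alpha)+\alpha_j\le K+L$. Also $W(\alpha')\le\mu(\alpha')$.
Substituting in \eqref{eq:cross} gives the first bound.

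For the second, put $\gamma=\alpha-e_i$, $\beta=\gamma+e_i+e_j$ and $S(\gamma)=\{x:\Phi(\gamma+e_x)\le K\}$.
Then $i\in S(\gamma)$ and $j\notin S(\gamma)$. We claim that every $y\notin S(\gamma)$ with $\beta_y\ge1$ satisfies
\begin{equation}\label{eq:key}
\Phi(\beta-e_y)+K\le\Phi(\alpha)+\Phi(\alpha').
\end{equation}
If $y=j$, then $\beta-e_y=\alpha$, and the claim follows from $K<\Phi(\alpha')$.
Otherwise $y\notin\{i,j\}$, and
\[
\Phi(\beta-e_y)+\Phi(\gamma+e_y)=2\Phi(\gamma)+\gamma_i+\gamma_j+1=\Phi(\alpha)+\Phi(\alpha')+1 .
\]
Since $\Phi(\gamma+e_y)\ge K+1$, this proves \eqref{eq:key}.

By \eqref{eq:key}, $\lambda^{\Phi(\alpha)+\Phi(\alpha')-2K}\le\lambda^{\Phi(\beta-e_y)-K}$ for all these $y$.
Multiplying the inequality of Lemma~\ref{lm:exchange} by the left side gives
\[
W(\alpha)W(\alpha')\le\frac n{\qmin}A(\gamma)B(\beta),\qquad
A(\gamma)=\sum_{x\in S(\gamma)}\mu(\gamma+e_x),\quad B(\beta)=\sum_{y:\,\beta_y\ge1}W(\beta-e_y).
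\]
Every vector counted in $A(\gamma)$ has $\Phi\le K$. Hence $\sum_\gamma A(\gamma)\le bP_K$, and likewise
$\sum_\beta B(\beta)\le bU$. For fixed $(i,j)$, either of $\gamma$ and $\beta$ determines the crossing pair.
Bound each minimum in \eqref{eq:cross} by the geometric mean, and apply Cauchy--Schwarz for each of the at most
$b^2$ pairs $(i,j)$. This yields
\[
U\le8n\cdot b^2\sqrt{\frac n{\qmin}\cdot bP_K\cdot bU},
\]
which rearranges to the second bound.
\end{proof}

The factor $1/\qmin$ is essentially necessary here. Fix $n-1$ balls in one bin. Let the last ball join them with
probability $1-p$ and go to an empty bin otherwise, and let $K=\binom n2-1$. Then $P_K=p$, while
$U=p\lambda^{-(n-2)}+(1-p)\lambda\ge(1-p)p^{1/(n-1)}$ for every $\lambda$.

\subsection{Estimating $\E[\CP_k]$ for Arbitrary Probabilities}

To remove the dependence on $\qmin$, we cover the event $\Phi\le K$ by events that are described by matroids.

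\begin{lemma}\label{lm:major}
The set $\{\alpha:\Phi(\alpha)\le K\}$ is a union of $\exp(O(k^{1/3}))$ sets, each with a polynomial-time
membership test and an FPRAS for its probability. They can be listed in time $\exp(O(k^{1/3}))$ times a polynomial.
\end{lemma}

\begin{proof}
For a load vector $\theta$ with $\theta_1\ge\dots\ge\theta_b$, let $D_\theta$ be the set of load vectors
majorized by $\theta$. That is, $\alpha\in D_\theta$ if $\sum_{j\in J}\alpha_j\le\theta_1+\dots+\theta_{|J|}$ for all
$J\subseteq[b]$. Membership is tested by sorting. By convexity, $\Phi(\alpha)\le\Phi(\theta)$ on $D_\theta$
(Karamata's inequality). Every $\alpha$ is majorized by its own sorted copy.
So $\{\Phi\le K\}$ is the union of the $D_\theta$ with $\Phi(\theta)\le K$.

Such a $\theta$ is determined by its entries that are at least $2$. These correspond to a multiset of positive
triangular numbers with sum at most $K$, and we can list all such multisets by backtracking.
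For any $s>0$, the logarithm of their number is at most
\[
sK-\sum_{u\ge1}\ln\bigl(1-e^{-su(u+1)/2}\bigr)\le sK+\sum_{t\ge1}\frac1t\sum_{u\ge1}e^{-tsu^2/2}=sK+O(s^{-1/2}).
\]
Take $s=k^{-2/3}$.

Finally, consider two matroids on $\V\times[b]$. In the first, a set is independent if it uses each ball at most once.
In the second, it is independent if, for every $J\subseteq[b]$, at most $\theta_1+\dots+\theta_{|J|}$ of its elements
have their bin in $J$. The second is the matroid induced by the function that gives the value
$\theta_1+\dots+\theta_t$ to a set meeting $t$ bins. This function is increasing and submodular, so it does induce a
matroid~\cite[Chapter~11]{Oxley}. Both matroids have rank $n$, and their common bases are exactly the assignments with loads in
$D_\theta$. Apply F5 with the weights $q_{vj}$.
\end{proof}

The event for $k$-clustering is the single set $D_\theta$ with $\theta=(n-k+1,1,\dots,1,0,\dots,0)$, having $k$ nonzero
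entries. So F5 gives a second proof of Theorem~\ref{thm:cl}.

\begin{theorem}\label{thm:cp}
In the locational uncertainty model, with $k$ part of the input, each of the following can be computed with high probability.
\begin{enumerate}
\item[(a)] A $(1\pm\eps)$-approximation of $\E[\CP_k]$, in time polynomial in the input length, $1/\eps$ and $1/\pmin$.
\item[(b)] If $k+L\le\binom n2$, an approximation of $\E[\CP_k]$ with additive error $\eps\,\E[\CP_{k+L}]$, in time polynomial
in the input length and $1/\eps$. Here $L=\lceil\sqrt{2k}\rceil$.
\item[(c)] A $(1\pm\eps)$-approximation of $\E[\CP_k]$, in time $\exp(O(k^{1/3}))$ times a polynomial in the input length and $1/\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), run Algorithm~\ref{alg} at each level with $\eta=\eps\pmin/(64n^3b^6)$. By Lemmas~\ref{lm:alg}
and~\ref{lm:tight} the error is at most $\eps P_K$. By Lemma~\ref{lm:red} the total error is at most $\eps\,\E[\CP_k]$.
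For (b), take $\eta=\eps/(8nb^2)$. The error at each level is at most $\eps P_{K+L}$.
The event $\Phi\le K+L$ is the one attached to $\CP_{k+L}$, so the last inequality of Lemma~\ref{lm:red} bounds the total
error by $\eps\,\E[\CP_{k+L}]$. Part (c) follows from Lemmas~\ref{lm:red}, \ref{lm:union} and~\ref{lm:major}.
\end{proof}

\section{Minimum Matchings of Cardinality $k$}
\label{sec:mm}

Let $o(N)$ be the number of bins with odd load. Since $\sum_j\lfloor N_j/2\rfloor=(n-o(N))/2$, the event attached to $\MM_k$
is $o(N)\ge n-2k+2$. We express its probability through perfect matchings, using the triangle as a parity gadget
in the manner of matchgate constructions~\cite{Val08}.

\begin{lemma}\label{lm:parity}
For every $t\ge0$ and every matrix $q$, there is an FPRAS for $\Pr[o(N)=t]$.
\end{lemma}

\begin{proof}
Number the balls $1,\dots,n$. We build a graph with a vertex for each ball and $t$ \emph{collector} vertices.
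For each bin $j$ we add a chain, consisting of a triangle $\{a_v,z_v,c_v\}$ and a vertex $g_v$ for every $v\in[n]$.
Join $c_v$ to $g_v$, join $g_v$ to $a_{v+1}$ for $v<n$, and join $g_n$ to all collectors.
Join ball $v$ to $z_v$ by an edge of weight $q_{vj}$. All other edges have weight $1$.

A perfect matching sends each ball to one chain, and so defines an assignment of balls to bins.
Fix an assignment and a bin. Let $x_v$ indicate that ball $v$ is in this bin. Let $y_v$ indicate that $g_v$ is not
matched to $c_v$, and put $y_0=0$. A triangle can be completed by its own edges exactly when an odd number of its
vertices are matched outside it, and the completion is then unique. For triangle $v$ this number is
$y_{v-1}+x_v+(1-y_v)$. So $y_v\equiv y_{v-1}+x_v\pmod2$. The chain is thus matched in a unique way, with $g_n$ needing a
collector exactly when the load is odd. It follows that the total weight of the perfect matchings is $t!\,\Pr[o(N)=t]$.

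The weights are removed in the usual way. Multiply the weights at each ball by a common denominator, and delete edges
of weight $0$. For an edge $uu'$ of integer weight $w$, take a simple acyclic digraph on $O(1+\log w)$ vertices with
exactly $w$ paths from a vertex $s$ to a vertex $s'$. Replace each of its vertices $z$ by an edge $z^-z^+$ and each arc
$z_1\to z_2$ by an edge $z_1^+z_2^-$. Replace $uu'$ by the edges $us^-$ and $s'^+u'$.
The new vertices induce a balanced bipartite graph, so a perfect matching uses both of these two edges or neither.
There are $w$ completions in the first case and one in the second. Now apply F4.
\end{proof}

The case $t=0$ is the even-loads problem raised by Huang and Li.

\begin{theorem}\label{thm:mm}
In the locational uncertainty model there is an FPRAS for $\E[\MM_k]$, with $k$ part of the input.
Conversely, any FPRAS for this problem yields one for counting perfect matchings in general graphs.
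\end{theorem}

\begin{proof}
The first statement follows from Lemmas~\ref{lm:red}, \ref{lm:union} and~\ref{lm:parity}.

For the converse, let $G=(V,E)$ have an even number of vertices, at least two edges and no isolated vertex.
Let the points be the edges of $G$, at mutual distance $1$. Fix one node at each point. For each vertex add a node
that chooses a uniformly random incident edge. Let $k=|V|/2+1$, so that $2k\le n$.
All loads are $1$, $2$ or $3$, so the largest matching of length zero has one pair for each chosen edge.
At least $k-1$ edges are chosen, with equality exactly when each is chosen by both its endpoints, that is, when they form a
perfect matching. In that case $\MM_k=1$, and otherwise $\MM_k=0$.
Hence $G$ has exactly $\E[\MM_k]\prod_{v\in V}\deg(v)$ perfect matchings.
\end{proof}

\section{$k$th Longest $\ell$-Nearest Neighbor}
\label{sec:nn}

Huang and Li gave an FPRAS for this problem, for all $k$, when points are independently present or absent.
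Their result does not extend to uncertain locations.

\begin{theorem}\label{thm:nn}
In the locational uncertainty model, $\E[\NN_{k,\ell}]$ can be $(1\pm\eps)$-approximated in time $(nm)^{O(k)}$ times a polynomial.
For every fixed $\ell\ge1$, with $k$ part of the input, it is NP-hard to decide whether $\E[\NN_{k,\ell}]>0$.
Under the randomized exponential time hypothesis, no approximation within any factor is possible in time
$F(k)\,I^{o(k)}$, where $I$ is the input length and $F$ is any computable function.
\end{theorem}

\begin{proof}
At least $k$ balls lie in bins of load at most $\ell$ exactly when some set $J$ of at most $k$ bins has loads in
$\{1,\dots,\ell\}$ that sum to at least $k$. So the event is a union of at most $(1+b\ell)^k$ events, each prescribing the
loads on one such $J$. The probability of each is computed exactly by a dynamic program that adds one ball at a time
and has $(\ell+1)^{|J|}$ states. Apply Lemmas~\ref{lm:red} and~\ref{lm:union}.

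For the lower bounds, let $G$ be a graph and $t$ a positive integer. Let the points be the vertices of $G$, at mutual
distance $1$. Fix $\ell$ nodes at each point. For each edge add a node that chooses one of its endpoints uniformly.
Let $k=\ell t$. The $\ell$th nearest neighbor of a node is at distance $1$ if its point receives no edge node, and at
distance $0$ otherwise. So $\NN_{k,\ell}>0$ exactly when at least $t$ vertices receive no edge node.
These vertices form an independent set, and any given independent set is avoided by all edge nodes with positive probability.
Thus $\E[\NN_{k,\ell}]>0$ if and only if $G$ has an independent set of size $t$. This problem is NP-hard, and under the
hypothesis it has no $F(t)\,|G|^{o(t)}$ algorithm~\cite{CHKX06}. Any multiplicative approximation decides it.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Three of the four questions in Table~\ref{tab} are now settled. What remains is an FPRAS for $\E[\CP_k]$ with
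no restriction on either $k$ or $\pmin$. We have neither proved nor refuted this.

Such a scheme would solve the following exact-weight problem. A bipartite graph has $a$ left vertices and $b$ right
vertices, and the right vertices carry nonnegative integer weights $w_j$ written in unary.
Approximate the number $X$ of matchings that cover the left side and whose matched right vertices have total weight exactly $K'$.

To see this, let the points be the right vertices, at mutual distance $1$, and fix $w_j$ nodes at point $j$.
Let each left vertex choose a neighbor $j$ with probability proportional to $\Lambda^{w_j}$.
If $x_j$ left vertices choose $j$, then
\[
\Phi_2=\sum_j\binom{w_j}2+\sum_jw_jx_j+\sum_j\binom{x_j}2 .
\]
Take $k=K'+1+\sum_j\binom{w_j}2$, adding fixed nodes at new points if needed so that $k\le\binom n2$.
Up to a known normalizing factor, $\E[\CP_k]=\Pr[\Phi_2<k]$ lies between $X\Lambda^{K'}$ and
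$(X+b^a/\Lambda)\Lambda^{K'}$. The choice $\Lambda=\lceil4b^a/\eps\rceil$ completes the reduction.
The only polynomial-time methods we know even for deciding whether $X>0$ are algebraic~\cite{CGM92}.
Approximating $X$ therefore seems the natural next step.

\end{document}
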